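# A change-of-variables proof of the Amiri–Gündüz power–memory bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amiri and Gündüz bounded the average and peak power needed to serve cache-aided users over a Gaussian broadcast channel. Their proof omits some multicast packets, invokes a combinatorial identity of Yu, Maddah-Ali and Avestimehr to rebuild them, and checks that each user hears the packets that the identity requires. We replace this argument by one substitution of variables, applied once by the server and once by the user. A summation by parts identifies the worst demand. The proof gives the centralized and decentralized theorems together, for all parameters, and the only coding theorem it uses is Shannon's for a single Gaussian channel. A short proof of the accompanying lower bound is included.

## 1. The theorem

Write $[k]=\{1,\dots,k\}$. The model is that of [1].

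A server holds $N$ independent files $W_1,\dots,W_N$, each uniform on $[\lceil 2^{nR}\rceil]$. Each of $K$ users has a cache of $nMR$ bits, where $0\le M\le N$. The caches are filled before the demands and channel gains are known.

User $k$ then requests file $d_k$, and the demand vector $d\in[N]^K$ is made public. The server sends $X\in\mathbb R^n$. User $k$ receives $h_kX$ in white Gaussian noise of unit variance, where $0<h_1^2\le\dots\le h_K^2$. Equivalently, user $k$ receives $X$ in noise of variance $g_k=1/h_k^2$. We put $g_{K+1}=0$.

Let $P(d)$ be the maximum of $\|X\|^2/n$ over all libraries. Consider codes for which the probability that some user fails for some demand tends to zero as $n\to\infty$. The *average power* $\bar P^*$ and the *peak power* $\hat P^*$ are the infima of the bounds that such codes can meet on $N^{-K}\sum_dP(d)$ and on $\max_dP(d)$, respectively.

Call user $k$ a *leader* if no user $j<k$ requests the same file. Let $U_d$ be the set of leaders, so that $|U_d|\le m:=\min(N,K)$. For $U\subseteq[K]$, let $\ell_k$ be the number of elements of $U$ larger than $k$, and put

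$$
b_{s,k}(U)=
\begin{cases}
\binom{K-k}{s}, & k\in U,\\[2pt]
\binom{K-k}{s}-\binom{K-k-\ell_k}{s}, & k\notin U.
\end{cases}
$$

Thus **$b_{s,k}(U)$ counts the $(s+1)$-subsets of $[K]$ that meet $U$ and have least element $k$.** Finally, define

$$
F(r)=\sum_{k=1}^K g_k\,(4^{r_k}-1)\,4^{r_1+\dots+r_{k-1}} .
$$

**Theorem 1.** *Let $(p_0,\dots,p_K)$ be a probability vector with $\sum_s sp_s=t:=KM/N$, and put*

$$
r_k(U)=R\sum_{s=0}^K p_s\,\frac{b_{s,k}(U)}{\binom Ks}.
$$

*Then*

$$
\bar P^*\le \frac1{N^K}\sum_{d\in[N]^K}F\big(r(U_d)\big),
\qquad
\hat P^*\le F\big(r([m])\big).
$$

*Both bounds are achieved with one uncoded placement, which depends neither on the channel gains nor on their order.*

The main theorem of Amiri and Gündüz [1, Theorem 1] is the case

$$
p_{\lfloor t\rfloor}=\lfloor t\rfloor+1-t,\qquad p_{\lfloor t\rfloor+1}=t-\lfloor t\rfloor,
$$

with the second weight omitted when $t=K$. Then $r_k(U_d)$ is exactly their $R^{\rm C}_{\mathbf d,k}$. Likewise $r_k([m])$, which vanishes for $k>m$, is their $\hat R^{\rm C}_{\mathbf d,k}$. Their decentralized theorem is the case of binomial $p$; see Section 4.

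## 2. Previous proofs and what is new

The proof in [1] uses the placement of Maddah-Ali and Niesen [2], together with their multicast packets $Q_S$, indexed by sets $S$ of users. Following Yu, Maddah-Ali and Avestimehr [4], it sends only the packets for which $S$ contains a leader. Besides superposition coding, it needs three arguments.

1. **A reconstruction identity** [4, Lemma 1]. For $B\supseteq U_d$, one has $\bigoplus_G Q_{B\setminus G}=0$, where $G$ runs over the subsets of $B$ containing exactly one requester of each requested file. This is proved in [4] by showing that every subfile occurs an even number of times.
2. **An availability argument** [1, Section III-A]. A weak user hears only part of the transmission. A case analysis shows that it hears every packet in the identities it needs.
3. **An exchange argument** [1, Appendices B and C]. The worst demand is found by moving leaders one position at a time and computing the change in power. This is done separately for the two placements.

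The later treatments I know also reconstruct omitted packets. Joudeh, Lampiris, Elia and Caire prove an availability lemma for the same channel [5, Appendix C, Lemma 3]. Wan, Sun, Ji, Tuninetti and Caire [6], and Ma and Tuninetti [7], extend the identity to linear demands, with determinants as coefficients. Tuninetti [8] represents files by polynomials and transforms the library invertibly to handle offline users. Her representation differs from ours, and she uses the delivery of [4] as a black box.

**The new ingredient is the delivery scheme in Lemma 2 and its proof.** The server changes variables and then encodes as if only the leaders had made requests. The packets without a leader are now identically zero, so there is nothing to reconstruct. All users decode by the same rule. This removes arguments 1 and 2. To my knowledge, this proof has not appeared before.

Argument 3 is replaced by the single inequality (5) on cumulative rates. Cumulative rates are a standard tool for degraded channels and appear in [5]. Formula (4) appears in [1, Appendix A], where it is used only for the lower bound. The placements [2, 3], the notion of a leader [4] and superposition coding [9, 10] are also not new.

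## 3. Proof of Theorem 1

### 3.1 Delivery

**Lemma 2.** *Fix $0\le s\le K$. Suppose that file $a$ consists of bits $w_{a,T}$, one for each $s$-subset $T\subseteq[K]$, and that user $k$ stores all bits with $k\in T$. For every demand $d$ the server can form $K$ messages, called layers, such that layer $k$ has $b_{s,k}(U_d)$ bits and user $k$ recovers file $d_k$ from its cache and layers $1,\dots,k$.*

*Proof.* Put $U=U_d$. We compute with polynomials over $\mathbb F_2$ in commuting variables $x_1,\dots,x_K$, subject to $x_j^2=0$. The monomials $x_T=\prod_{j\in T}x_j$ form a basis. Write file $a$ as $f_a=\sum_T w_{a,T}\,x_T$. Let $\tau$ be the substitution

$$
x_u\mapsto\sum_{j:\,d_j=d_u}x_j\quad(u\in U),
\qquad
x_j\mapsto x_j\quad(j\notin U).
$$

In characteristic 2, a sum of these variables has square zero. So $\tau$ is a well-defined ring homomorphism, and it preserves degrees. It adds to each leader's variable some variables that it fixes and that have larger indices. Hence:

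- (a) $\tau\circ\tau$ is the identity;
- (b) $\tau$ maps polynomials in $x_{k+1},\dots,x_K$ to polynomials in $x_{k+1},\dots,x_K$.

The server computes

$$
Z=\sum_{u\in U}x_u\,\tau(f_{d_u}). \tag{1}
$$

A monomial $x_S$ can occur in $Z$ only if $|S|=s+1$ and $S$ meets $U$. Layer $k$ lists the coefficients of the $b_{s,k}(U)$ such monomials with $\min S=k$.

From layers $1,\dots,k$, user $k$ forms $Z+E$, where $E$ is an unknown polynomial in $x_{k+1},\dots,x_K$. It applies $\tau$ and, by (a), obtains

$$
\tau(Z+E)=\sum_{u\in U}\tau(x_u)f_{d_u}+\tau(E)=\sum_{j=1}^Kx_jf_{d_j}+\tau(E). \tag{2}
$$

Let $w_{d_k,T}$ be a bit that the user lacks, so $k\notin T$. By (b), $\tau(E)$ does not involve $x_k$. The coefficient of $x_kx_T$ in (2) is therefore

$$
w_{d_k,T}+\sum_{j\in T}w_{d_j,\,(T\setminus\{j\})\cup\{k\}} .
$$

User $k$ stores every term except the first, and so recovers the first. ∎

### 3.2 The channel

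The next lemma is ordinary superposition coding [9, 10]. For completeness we derive it from Shannon's random-coding theorem [12, Chapter 9], in the following form. Take a codebook with independent $\mathcal N(0,a)$ entries and a fixed rate below $\frac12\log_2(1+a/v)$. In independent white Gaussian noise of variance $v$, its error probability, averaged over the codebook, tends to zero uniformly in the message.

**Lemma 3.** *Let $r_1,\dots,r_K\ge0$ and $P>F(r)$. Suppose that layer $k$ has at most $nr_k+o(n)$ bits, the layers having any joint distribution. Then there are codes, with every codeword of power at most $P$, for which each user $k$ decodes layers $1,\dots,k$ with error probability tending to zero.*

*Proof.* Choose $\rho_k>r_k$ with $F(\rho)<P$. Define

$$
q_{K+1}=0,\qquad q_k+g_k=4^{\rho_k}(q_{k+1}+g_k). \tag{3}
$$

Unrolling the recursion gives $q_1=F(\rho)$. Encode the layers with independent random Gaussian codebooks, using variance $q_k-q_{k+1}$ for layer $k$, and send the sum.

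Fix the messages. A user $j\ge k$ that subtracts the correct codewords of the earlier layers sees layer $k$ in independent Gaussian noise of variance $q_{k+1}+g_j\le q_{k+1}+g_k$. By (3), this channel has capacity at least $\rho_k$. So successive decoding succeeds with probability tending to one.

The power of the sum tends in probability to $q_1<P$. Whenever it exceeds $P$, send $0$ instead and count an error. These estimates are uniform in the messages. Average over the messages, and fix codebooks whose error probability is at most the mean. ∎

### 3.3 The two bounds

**Placement.** Write each file as $\lceil nR\rceil$ bits. For each $s$, cut from every file $\lfloor nRp_s/\binom Ks\rfloor$ blocks of $\binom Ks$ bits, and cache each block as in Lemma 2. A user stores a fraction $s/K$ of such a block. Its cache therefore holds at most $NnR\sum_sp_s\,s/K=nMR$ bits.

**Average power.** Apply Lemma 2 block by block, and append the $O(1)$ leftover bits of all files to layer 1. Layer $k$ then has at most $nr_k(U_d)+O(1)$ bits. By Lemma 3, power $F(r(U_d))+\varepsilon$ suffices for demand $d$, for any $\varepsilon>0$. There are only $N^K$ demands, so the total error probability tends to zero. Averaging over $d$ gives the first bound.

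**Peak power.** Put $\sigma_k=r_1+\dots+r_k$ and $\sigma_0=0$. Summation by parts gives

$$
F(r)=\sum_{k=1}^K g_k(4^{\sigma_k}-4^{\sigma_{k-1}})
=\sum_{k=1}^K(g_k-g_{k+1})\,4^{\sigma_k}-g_1 . \tag{4}
$$

Since $g_k\ge g_{k+1}$, this is nondecreasing in every $\sigma_k$.

Give each $(s+1)$-subset of $[K]$ the weight $Rp_s/\binom Ks$. Then $\sigma_k(U)$ is the total weight of the sets that meet both $[k]$ and $U$. The total weight $\omega(i)$ of the sets that meet a given $i$-set depends only on $i$, and is nondecreasing in $i$. So for $|U|\le m$,

$$
\sigma_k(U)\le\min\{\omega(k),\omega(m)\}=\omega(\min\{k,m\})=\sigma_k([m]). \tag{5}
$$

Hence $F(r(U_d))\le F(r([m]))$ for every $d$. This gives the second bound and completes the proof of Theorem 1. ∎

## 4. The decentralized theorem and an example

**Decentralized placement.** Put $\mu=M/N$ and $p_s=\binom Ks\mu^s(1-\mu)^{K-s}$. The binomial theorem gives $\sum_s\binom{K-i}{s}\mu^s(1-\mu)^{K-s}=(1-\mu)^i$. Therefore

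$$
r_k(U)=
\begin{cases}
R(1-\mu)^k, & k\in U,\\
R(1-\mu)^k\big(1-(1-\mu)^{\ell_k}\big), & k\notin U.
\end{cases}
$$

Summing a geometric series gives

$$
F(r([m]))=\sum_{k=1}^m g_k\big(4^{R(1-\mu)^k}-1\big)\,4^{R(1/\mu-1)(1-(1-\mu)^{k-1})},
$$

read by continuity at $\mu=0$. These are the bounds of [1, Theorem 2].

They also hold for the uncoordinated placement of [3], in which each user independently stores $\lfloor\mu nR\rfloor$ randomly chosen bits of each file. By the law of large numbers, with probability tending to one, every file has $nRp_{|T|}/\binom K{|T|}+o(n)$ bits stored by exactly the users in $T$, for every $T$. All but $o(n)$ bits can then be grouped into blocks as in Section 3.3. The remaining bits go into layer 1, which Lemma 3 allows.

**Example.** Take the example of [1], with $K=5$, $s=1$ and demands $(A,B,A,A,C)$. User $k$ stores $A_k,B_k,C_k$. The leaders are $1,2,5$, and $\tau$ is the substitution $x_1\mapsto x_1+x_3+x_4$. Formula (1) gives:

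| Layer | Bits |
|---|---|
| 1 | $A_2+B_1,\quad A_1+A_3,\quad A_1+A_4,\quad A_5+C_1$ |
| 2 | $B_1+B_3,\quad B_1+B_4,\quad B_5+C_2$ |
| 3 | $C_1+C_3$ |
| 4 | $C_1+C_4$ |

The layers have the same sizes as in [1], but four of the nine packets are different.

**The substitution in terms of bits.** The map $\tau$ is the composite of the substitutions $x_u\mapsto x_u+x_j$, one for each non-leader $j$ with leader $u$. Each one XORs the coefficient of $x_ux_T$ into that of $x_jx_T$, for all $T$ avoiding $u$ and $j$. Computing (2) thus takes at most $(K-|U|)\binom{K-2}{s}$ XORs when $K\ge2$, which is fewer than $K$ per file bit.

## 5. The lower bound

We finish with the one remaining theorem of [1]. Nothing above depends on this section. The ideas are those of [1], [14] and Bergmans' converse [11]. Working directly with recursion (3) and with cyclic shifts avoids the single-letter lemma quoted in [1] from [14], and also the enumeration of demand classes.

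For $S\subseteq[K]$, let $F_S$ be the function $F$ for the channel with only the users in $S$, taken in increasing order. Put $c_i=R\max\{1-iM/N,\,0\}$, and write $F_S(c)$ for $F_S(c_1,\dots,c_{|S|})$.

**Theorem 4** ([1, Theorem 3]). *If each cache is restricted to be a subset of the library bits, then*

$$
\bar P^*\ge\frac1{N^K}\sum_dF_{U_d}(c),
\qquad
\hat P^*\ge\max_{S\subseteq[m]}F_S(c).
$$

Write $\mathsf N(Y\mid V)=2^{2h(Y\mid V)/n}/(2\pi e)$. We use the conditional entropy power inequality [13, Chapter 2]: if $G$ is white Gaussian noise of variance $g$, independent of $(Y,V)$, then $\mathsf N(Y+G\mid V)\ge\mathsf N(Y\mid V)+g$.

*Proof.* Suppose that the users in $S$ request distinct files under $d$. We show that the mean of $P$ over the $N$ shifts $d+(a,\dots,a)\bmod N$ is at least $F_S(c)-o(1)$. This gives the peak bound. Since shifts preserve $U_d$, taking $S=U_d$ gives the average bound. Discard the other users and renumber, so that $S=[K]$.

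Let $C_i$ be the cache of user $i$, and let $Y_i$ be its observation of $X$ in noise of variance $g_i$. Put

$$
V_i=(W_{d_j},C_j)_{j\le i},\qquad \gamma_i=\tfrac1nH(W_{d_i}\mid C_1,\dots,C_i).
$$

The files remain independent given uncoded caches, so $n\gamma_i=H(W_{d_i}\mid V_{i-1},C_i)$. By Fano's inequality,

$$
h(Y_i\mid V_{i-1})-h(Y_i\mid V_i)\ge I(W_{d_i};Y_i\mid V_{i-1},C_i)\ge n\gamma_i-o(n).
$$

Put $q_i=\mathsf N(Y_i\mid V_{i-1})-g_i$ and $q_{K+1}=0$. We have $\mathsf N(Y_i\mid V_i)\ge q_{i+1}+g_i$. For $i<K$ this is the entropy power inequality, applied to $Y_{i+1}$ and noise of variance $g_i-g_{i+1}$. For $i=K$ it follows by conditioning on $X$. Therefore

$$
q_i+g_i\ge4^{\gamma_i-o(1)}(q_{i+1}+g_i).
$$

Unrolling as in (3) gives $q_1\ge F(\gamma)-o(1)$. Also $P(d)\ge q_1$, because the Gaussian maximizes entropy for a given second moment.

Over the $N$ shifts, $d_i$ takes every value once. The mean of $\gamma_i$ is thus

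$$
\frac1{nN}\sum_{a=1}^NH(W_a\mid C_1,\dots,C_i)\ge\frac{NnR-inMR}{nN}.
$$

It is also nonnegative, so it is at least $c_i$. By (4), $F$ is convex and nondecreasing in each coordinate. Jensen's inequality completes the proof. ∎
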